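\documentclass[twoside,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\const}{\mathrm{const}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\co}{co}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Complete Riemannian manifolds with nonaffine projective transformations and the exact index of the affine group}
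\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We list all complete Riemannian manifolds that admit a nonaffine projective transformation, and compute for each of them the index of the affine group in the projective group. Matveev stated that this index is at most two unless the curvature is a positive constant. We describe explicitly all manifolds of index two, and show that his bound has exactly one family of exceptions: smooth, nonanalytic warped products on $\R^n$, for which the quotient group is $\Z$. We also determine which simply connected manifolds carry a complete metric with a nonaffine projective transformation. The main tool is a global version of Levi-Civita's normal form for complete metrics.
\end{abstract}

\section{Projectively equivalent metrics and Levi-Civita models.}

\subsection{Definitions and integrals.}

Two metrics are \emph{projectively equivalent} if their unparameterized geodesics coincide, and \emph{affinely equivalent} if their Levi-Civita connections coincide. All metrics below are Riemannian and $C^\infty$, and $M$ is a connected manifold of dimension $n\ge2$. This section prepares the language for our main result, Theorem \ref{main}.

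A $g$-selfadjoint $(1,1)$-tensor $A$ is \emph{compatible} with $g$ if it solves the metrisability equation
\begin{equation}\label{metr}
(\nabla_\xi A)\eta=g(\Lambda,\eta)\,\xi+g(\xi,\eta)\,\Lambda,\qquad \Lambda=\tfrac12\operatorname{grad}\tr A .
\end{equation}
The solutions form a vector space $\Sol$. By \cite{Sin,BM03}, the metrics projectively equivalent to $g$ correspond bijectively to the positive definite $A\in\Sol$ via
\begin{equation}\label{barg}
\bar g=(\det A)^{-1}g(A^{-1}\cdot,\cdot).
\end{equation}
The equivalence is affine iff $A$ is parallel, that is, iff its eigenvalues are constant. For every $A\in\Sol$ and $t\in\R$ the function
$$I_t(\xi)=g(\co(t\cdot\id-A)\xi,\xi),$$
where $\co$ is the comatrix, is an integral of the geodesic flow \cite{MT,BM03}. So $\co(t\cdot\id-A)$ is a Killing tensor, and so is $(\tr A)\id-A$, which up to sign is its coefficient of $t^{n-2}$.

We use two standard facts. If $K$ is a Killing tensor and $\gamma$ a geodesic, then $K\dot\gamma$ is a Jacobi field, because the Hamiltonian flow of the integral commutes with the geodesic flow. Further, a homeomorphism of Riemannian manifolds which is a smooth isometry between the complements of locally finite unions of submanifolds of positive codimension preserves distances. By the Myers--Steenrod theorem it is a smooth isometry.

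The following proposition and its proof go back to Matveev and Topalov, cf.\ \cite[\S2.1]{Mbif}.

\begin{proposition}\label{order}
Let $(M,g)$ be complete and let $\rho_1\le\dots\le\rho_n$ be the eigenvalues of $A\in\Sol$. Then $\sup\rho_j\le\inf\rho_{j+1}$. The set $\{\rho_j<\rho_{j+1}\}$ is either empty, or dense and connected.
\end{proposition}

\begin{proof}
In an orthonormal eigenbasis, $I_t(\xi)=\sum_a\xi_a^2\prod_{b\ne a}(t-\rho_b)$. For $\xi\neq0$ the ordered roots of this polynomial satisfy $\rho_j\le\theta_j\le\rho_{j+1}$, and they are constant along geodesics. Joining two points by a geodesic gives the first claim. In particular, on $Z=\{\rho_j=\rho_{j+1}\}$ both eigenvalues equal one constant $c$.

Let $q\notin Z$. A geodesic from $q$ that meets $Z$ has $\theta_j=c$. If all $\xi_a\ne0$, then $\theta_j$ is the zero of $\sum_a\xi_a^2/(t-\rho_a)$ in $(\rho_j,\rho_{j+1})$. So the vectors in $T_qM$ with $\theta_j=c$ lie in the union of a quadric and finitely many hyperplanes. The remaining geodesics from $q$ avoid $Z$ and cover a dense connected set.
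\end{proof}

We write $\lambda_1\le\dots\le\lambda_r$ for those $\rho_j$ that are not constant on $M$; they may still be constant on open subsets. Let $C$ be the finite set consisting of the constant eigenvalues and of the numbers that are values of two different $\lambda_i$. For $c\in C$ let $k_c\ge0$ be the number of $j$ with $\rho_j\equiv c$. A point is \emph{regular} if all $\lambda_i$ are simple eigenvalues there. Regular points form an open dense set.

\begin{theorem}[Levi-Civita \cite{LC}]\label{LCthm}
Near a regular point, $M$ is a product of intervals with coordinates $x_i$ and of Riemannian manifolds $(N_c,h_c)$ of dimension $k_c$, such that $\lambda_i=\lambda_i(x_i)$ and
\begin{equation}\label{LCform}
g=\sum_{i}\prod_{j\ne i}|\lambda_i-\lambda_j|\,dx_i^2+\sum_c\prod_i|\lambda_i-c|\,h_c,\qquad
A\,\partial_{x_i}=\lambda_i\partial_{x_i},\quad A|_{TN_c}=c\cdot\id .
\end{equation}
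Conversely, \eqref{LCform} defines a compatible pair wherever $g$ is nondegenerate.
\end{theorem}

Fix a point $p$ and group the factors according to the value $a$ of their eigenvalue at $p$. Let $(g_a,A_a)$ be the expression \eqref{LCform} formed from the group $a$ alone. Then near $p$ formula \eqref{LCform} reads
\begin{equation}\label{split}
g=\sum_a g_a(\chi_a(A_a)\cdot,\cdot),\qquad A=\bigoplus_aA_a,\qquad \chi_a(t)=\pm\!\!\prod_{\lambda_i(p)\ne a}\!\!(t-\lambda_i),
\end{equation}
with the sign chosen so that $\chi_a(a)>0$. This is a version of the splitting construction of \cite{Mbif,BM11}.

\subsection{The models.}\label{models}

\noindent{\bf Definition.} \emph{Levi-Civita data} $\D$ consist of the following.
\begin{enumerate}
\item[(D1)] Intervals $J_1,\dots,J_r\subset\R$, $r\ge1$, and smooth nonconstant functions $\lambda_i:J_i\to\R$ with $\sup\lambda_i\le\inf\lambda_{i+1}$. An end of $J_i$ is called an \emph{endpoint} if it belongs to $J_i$, and an \emph{open end} otherwise.
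\item[(D2)] A finite set $C\subset\R$ containing all common values of two different $\lambda_i$, and integers $k_c\ge0$ for $c\in C$, where $k_c=0$ is allowed only for such common values. The set $\lambda_i^{-1}(C)$ is the set of endpoints of $J_i$. The \emph{type} of an endpoint $e$ is $\lambda_i(e)$.
\item[(D3)] Riemannian manifolds $(N_c,h_c)$ of dimension $k_c$. If $c$ is the type of an endpoint, $N_c$ is the sphere of some radius $\kappa_c^{-1/2}$ in $\R^{k_c+1}$ (two points if $k_c=0$). Otherwise $N_c$ is any complete simply connected manifold.
\item[(D4)] Near an endpoint $e\in J_i$ of type $c$ we have $\lambda_i(x)=c+f_e(\pm(x-e)^2)$, where $f_e$ is smooth, $f_e(0)=0$ and $f_e'(0)=\kappa_c$. If $e,e'$ are endpoints of different intervals and have the same type, then $f_e$ and $f_{e'}$ have the same Taylor series at $0$.
\end{enumerate}
The \emph{model} $X(\D)$ is obtained from $\prod J_i\times\prod N_c$ by forgetting the $N_c$-coordinate whenever some $\lambda_i(x_i)$ equals $c$. On the dense open subset $X^\circ=\prod\operatorname{int}J_i\times\prod N_c$ we define $g$ and $A$ by \eqref{LCform}.

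\begin{proposition}\label{smooth}
$X(\D)$ is a connected smooth manifold, and $(g,A)$ extends to a smooth compatible pair on it.
\end{proposition}

\begin{proof}
Consider a point at which $c\in C$ is the value of one or of two of the $\lambda_i$. Let $\omega\in\R^{k_c+1}$ be the unit vector representing the $N_c$-coordinate. We replace the coordinates of the group $c$ as follows.

(a) One function equals $c$. Let $x$ be the distance to the endpoint, so that this function is $c+f(\pm x^2)$. Put $v=x\omega$ and $A_0=\pm v\otimes v$. The Euclidean metric is $g_0=dx^2+x^2d\omega^2$, and $A_0$ has eigenvalues $\pm x^2$ and $0$ on its two summands.

(b) Two functions equal $c$. By (D4) they are $c+f(-x^2)$ and $c+f(y^2)$ for one smooth $f$, where $x,y$ are the distances to the endpoints. Put
$$z=(u,v)=\big(\tfrac12(y^2-x^2),\,xy\,\omega\big)\in\R\times\R^{k_c+1},\qquad A_0=z\otimes\partial_u+\partial_u\otimes z .$$
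The Euclidean metric is $g_0=(x^2+y^2)(dx^2+dy^2)+x^2y^2d\omega^2$. The eigenvalues of $A_0$ in the directions of $x,y,\omega$ are $-x^2,y^2,0$.

The resulting charts are smoothly compatible. In both cases put $\Delta(s,t)=\frac{f(s)-f(t)}{s-t}$ and
$$\Theta(t)=\frac{\prod_s\Delta(s,t)}{f'(t)}=\frac{\det\Delta(A_0,t)}{f'(t)\,\Delta(0,t)^{k_c}},$$
where $s$ runs over the nonconstant eigenvalues of $A_0$. Near the origin, $\Theta$ is a positive smooth function of $t$ and of the point. Comparing on each eigenspace, we get $g_c=g_0(\Theta(A_0)\cdot,\cdot)$ and $A_c=c+f(A_0)$. Smooth functions of symmetric matrices are smooth, so $g_c$ is a smooth metric and $A_c$ is smooth. By \eqref{split} the same holds for $g$ and $A$. Equation \eqref{metr} holds by continuity. Connectedness holds because each two-point factor is collapsed somewhere.
\end{proof}

An \emph{automorphism} of $\D$ is a collection of isometries of the $J_i$ preserving the $\lambda_i$, together with isometries of the $N_c$. It acts on $X(\D)$ by an isometry preserving $A$.

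\subsection{Which models are complete.}

We call $\D$ \emph{complete} if $X(\D)$ is. This can be read off from the functions $\lambda_i$. Fix numbers $t_j\in[\sup\lambda_j,\inf\lambda_{j+1}]$.

\begin{proposition}\label{complete}
$X(\D)$ is incomplete iff there are indices $l\le m$ and points $x_j^0\in J_j$, $j\notin[l,m]$, such that for each $i\in[l,m]$ the integral $\int|q(\lambda_i)|^{1/2}dx_i$ converges at some open end of $J_i$. Here
$$q(t)=\prod_{l\le j<m}(t-t_j)\prod_{j\notin[l,m]}(t-\lambda_j(x^0_j)).$$
\end{proposition}

\begin{proof}
Freeze $x_j=x_j^0$ for $j\notin[l,m]$, and freeze the $N_c$-coordinates. Lagrange interpolation gives
\begin{equation}\label{lagr}
\sum_{i=l}^m\frac{|q(\lambda_i)|}{\prod_{j\ne i}|\lambda_i-\lambda_j|}=1 .
\end{equation}
So on $\prod_{i=l}^m\operatorname{int}J_i$ each function $\sum\pm\int|q(\lambda_i)|^{1/2}dx_i$ has unit gradient. If the integrals converge, choose the signs so that the gradient points towards the given ends. A maximal gradient line then has finite length and leaves every compact subset of $X(\D)$.

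Conversely, let $\gamma$ be a path of finite length with no limit. We may assume that it lies in $X^\circ$ except at a discrete set of times. By \eqref{lagr} with $[l,m]=[1,r]$ and Cauchy--Schwarz, $\int_\gamma\prod_j|\lambda_i-t_j|^{1/2}|dx_i|<\infty$. Hence the limit set of $x_i$ is a point, an open end, or an interval on which $\lambda_i$ equals some $t_j\notin C$. In the second case we say that $i$ escapes. In the other cases $\lambda_i$ tends to a value $\lambda_i(x_i^0)$.

Suppose no index escapes. In the third case the coefficient of $dx_i^2$ would then have a positive limit, forcing $x_i$ to converge. So all $x_i$ converge. Each $N_c$-coordinate then converges or is forgotten at the limit, so $\gamma$ converges, a contradiction.

Now let $[l,m]$ be a maximal run of escaping indices. For $j=l-1$ and $j=m+1$ take $x_j^0$ as above, and choose the other $x^0_j$ arbitrarily. On a tail of $\gamma$ we have $|\lambda_i-\lambda_j|\ge\const\cdot|\lambda_i-\lambda_j(x_j^0)|$ for $i\in[l,m]$, $j\notin[l,m]$. For $j=l-1$ this is trivial if $\lambda_j(x_j^0)=\sup\lambda_j$, and follows from $\lambda_j\to\lambda_j(x_j^0)$ otherwise. For $j<l-1$ it holds because the two ranges are a positive distance apart. The case $j>m$ is symmetric. By \eqref{lagr} and Cauchy--Schwarz the integrals converge.
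\end{proof}

\section{Projective transformations and the main theorem.}

A \emph{projective transformation} of $(M,g)$ is a diffeomorphism $\phi$ such that $\phi^*g$ is projectively equivalent to $g$. We write $\Iso\subseteq\Aff\subseteq\Proj$ for the groups of isometric, affine and projective transformations. Here are three ways to obtain $\Proj\ne\Aff$.

\begin{example}[Beltrami]\label{exS}
The projective transformations of the round sphere $S^n$ are the maps $x\mapsto Bx/|Bx|$ with $B\in GL(n+1,\R)$. Such a map is affine iff $B^TB$ is scalar, and then it is an isometry.
\end{example}

\begin{example}[Flips]\label{exF}
Suppose that in the data $\D$ all $\lambda_i$ and all $c\in C$ are positive, and that $C$ is invariant under $c\mapsto1/c$. A \emph{flip} of $\D$ is a collection of diffeomorphisms $\phi_i:J_i\to J_{r+1-i}$ and $\phi_c:N_c\to N_{1/c}$ such that
\begin{equation}\label{flip}
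\lambda_{r+1-i}\circ\phi_i=\frac1{\lambda_i},\qquad(\phi_i')^2=\lambda_i^{\,r-3},\qquad\phi_c^*h_{1/c}=c^{\,r-1}h_c .
\end{equation}
It induces a homeomorphism $\phi$ of $X(\D)$. Since $k_c=k_{1/c}$, we have $\det A=\prod\lambda_j$. The first condition in \eqref{flip} gives $\phi^*A=A^{-1}$ and
$$\phi^*g=\frac1{\det A}\Big(\sum_i\frac{(\phi_i')^2}{\lambda_i^{r-2}}\prod_{j\ne i}|\lambda_i-\lambda_j|\,dx_i^2+\sum_c\frac1{c^r}\prod_i|\lambda_i-c|\,\phi_c^*h_{1/c}\Big)$$
on $X^\circ$. So the other two conditions say precisely that $\phi^*g$ is the metric \eqref{barg}. Hence $\phi$ is smooth, projective and not affine. Its square is an automorphism of $\D$.
\end{example}

\begin{example}[Exceptional metrics]\label{exE}
Let $w\ge0$ be a smooth function on $\R$, not identically zero, such that for some $T>0$ and $P>1$
\begin{equation}\label{w}
w(\tau+T)=P\,w(\tau),\qquad\int_0^T\log w\,d\tau=-\infty .
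\end{equation}
One may take $w=\exp(\tau-1/\sin^2\tau)$. On $\R\times\R^{n-1}$ consider
\begin{equation}\label{exc}
g=\frac{d\tau^2}{(1+w(\tau))^2}+\frac{|dy|^2}{1+w(\tau)} .
\end{equation}
This warped product is complete iff $\int_0^\infty\frac{d\tau}{1+w}=\int_0^T\sum_{k\ge0}\frac{d\tau}{1+P^kw}$ diverges. The sum differs from $\log^+(1/w)/\log P$ by a bounded amount. So, given the first condition in \eqref{w}, completeness is equivalent to the second.

With $\lambda=1/(1+w)$ and $dx=\lambda\,d\tau$ we have $g=dx^2+\lambda|dy|^2$, so $A=\diag(\lambda,0,\dots,0)$ is compatible. For $\phi(\tau,y)=(\tau+T,P^{-1/2}y)$ we get
$$\phi^*g=\frac{d\tau^2}{(1+Pw)^2}+\frac{|dy|^2}{P(1+Pw)} .$$
This is the metric \eqref{barg} for the nonparallel solution $P^{2/(n+1)}(\id-A+P^{-1}A)$. Thus $\phi$ and all its nonzero powers are projective and not affine. One can also see this on the geodesics: along a geodesic with $y\ne\const$, the point $y$ moves on a line, and $\tau$, as a function of arclength on that line, solves $\tau''=-\frac12w'(\tau)$ for both metrics.
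\end{example}

\noindent{\bf Natural question.} {\it Which complete manifolds have $\Proj\ne\Aff$, and what is the index in each case?}

\begin{theorem}\label{main}
Let $(M,g)$ be a complete connected Riemannian manifold of dimension $n\ge2$. Then $\Proj\ne\Aff$ if and only if one of the following mutually exclusive cases holds.
\begin{enumerate}
\item[(S)] $M$ is the quotient of a round sphere by a group $\Gamma\subset O(n+1)$ that acts reducibly on $\R^{n+1}$. The index of $\Aff$ in $\Proj$ is the cardinality of the continuum.
\item[(E)] $M$ is isometric to $\R^n$ with a metric \eqref{exc} satisfying \eqref{w}. Then $\Aff$ is normal in $\Proj$ and $\Proj/\Aff\cong\Z$.
\item[(F)] The sectional curvature is not a positive constant, and $M$ is isometric to $X(\D)/\Gamma$. Here $\D$ is complete, and $\Gamma$ is a group of automorphisms of $\D$ that acts freely and properly discontinuously and is normalized by a flip. The index is two, and the nonaffine projective transformations are those induced by the flips normalizing $\Gamma$.
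\end{enumerate}
In all three cases $\Aff=\Iso$.
\end{theorem}

\begin{remark}
For connected groups, the Lichnerowicz--Obata conjecture was proved by Matveev \cite{M05,M07}. For closed manifolds whose curvature is not a positive constant, Zeghib \cite{Z} bounded the index by $2n$ and showed that $\Aff=\Iso$ when the index is not one. Matveev \cite{M14} lowered the bound to two. The problem of characterizing the manifolds with $\Proj\ne\Aff$ is posed in \cite[\S1]{Z}; Theorem \ref{main} solves it for complete Riemannian metrics. The examples of index two in \cite[\S1.3]{M07} and \cite{M14} are the prototypes of flips; they have $r=2$ and no endpoints.
\end{remark}

\begin{remark}
Theorem 5.2 of \cite{M16} states the bound two for all complete manifolds whose curvature is not a positive constant. Example \ref{exE} shows that an exception is needed. The gap is in Proposition 6.3 of \cite{M16}, whose proof is written out only when both constant eigenvalues $0$ and $1$ are present. In Example \ref{exE} the constant eigenvalue $1$ is absent, and the set $\{\lambda=1\}$ has infinitely many components. Our proof does not use that theorem, and it shows that there are no other exceptions.
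\end{remark}

\begin{corollary}
Let $(M,g)$ be complete and not of constant positive curvature. The index of $\Aff$ in $\Proj$ is at most two in each of the following cases: $M$ is not diffeomorphic to $\R^n$; the volume is finite; $g$ is real-analytic; the Ricci curvature is bounded below.
\end{corollary}

\begin{proof}
We exclude (E). The metrics \eqref{exc} live on $\R^n$ and have infinite volume. If $g$ were analytic, the squared length $\lambda$ of the Killing field $\partial_{y_1}$ would be analytic along the geodesic $y=0$, and $\log w$ would be locally integrable. Finally, where $w>0$, planes containing $\partial_\tau$ have curvature $\frac12w''+w^{3/2}(\sqrt w)''$. Between two zeros of $w$ there is $\tau_0$ with $w(\tau_0)>0$ and $(\sqrt w)''(\tau_0)<0$. At $\tau_0+kT$ this curvature tends to $-\infty$.
\end{proof}

Theorem \ref{main} is proved in the next three sections. Its topological consequences are in \S\ref{topology}.

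\section{Global Levi-Civita theorem.}

\begin{theorem}\label{global}
Let $(M,g)$ be complete and simply connected, and let $A\in\Sol$ be nonparallel. Then $(M,g,A)$ is isomorphic to a model $X(\D)$.
\end{theorem}

\noindent{\bf Historical remark.} For surfaces, descriptions of this kind belong to the theory of Liouville surfaces \cite{K91,IKS}; see \cite{K97} for Liouville manifolds of higher dimension. When $A$ has $n$ distinct eigenvalues at some point, the local forms near nonregular points were found in \cite{Mbif}. We need arbitrary multiplicities and noncompact manifolds.

\subsection{Local forms at all points.}

\begin{proposition}\label{local}
Every $p\in M$ has a neighborhood $U=\prod U_a$ on which \eqref{split} holds. Each factor $(U_a,g_a,A_a)$ is an interval, or a ball with $A_a=a\cdot\id$, or has one of the forms from the proof of Proposition \ref{smooth}: form {\rm(a)} with $k_a\ge1$, or form {\rm(b)}.
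\end{proposition}

\begin{proof}
Near $p$, the eigenspaces with eigenvalue close to $a$ span a smooth subbundle, and $\chi_a$ has smooth coefficients. So \eqref{split} defines smooth $g_a$ and $A_a$. By Theorem \ref{LCthm}, at regular points these subbundles are parallel for $\sum g_a$, each $A_a$ is parallel along the other subbundles, and $(g_a,A_a)$ satisfies \eqref{metr}. By continuity this holds everywhere. We obtain a local product of compatible pairs.

Consider one factor, drop the index $a$, and subtract a constant so that $A(p)=0$. The eigenvalues are the constant $0$, of multiplicity $k$, and at most two of the $\lambda_i$. We may assume that there is one and $k\ge1$, or that there are two. For $K=(\tr A)\id-A$ and a geodesic $\gamma$ from $p$ with initial vector $\xi$, the Jacobi field $K\dot\gamma$ vanishes at $p$ and has derivative $g(\Lambda,\xi)\xi-|\xi|^2\Lambda$ there. Therefore
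\begin{equation}\label{jac}
A\dot\gamma=(\tr A)\dot\gamma\quad\text{whenever }\Lambda(p)\in\R\xi .
\end{equation}

\emph{One function $\lambda=\tr A$, and $k\ge1$.} By Proposition \ref{order}, $\lambda$ does not change sign, so $\Lambda(p)=0$. Let $x$ be the distance from $p$. Since $A$ has rank at most one, \eqref{jac} gives $A=\lambda\,\partial_x\otimes dx$. For $\xi\perp\partial_x$ and $\eta=\partial_x$, equation \eqref{metr} becomes
$$\xi(\lambda)\,\partial_x+\lambda\nabla_\xi\partial_x=\tfrac12(\partial_x\lambda)\,\xi .$$
So $\lambda=\lambda(x)$. As $\nabla_\xi\partial_x=\xi/x+O(x)$, we get $\lambda'=(2/x+O(x))\lambda$. Regular points are dense, so $\lambda=\pm\kappa x^2(1+o(1))$ with $\kappa>0$. The same equation gives $g=dx^2+|\lambda|h$ with $h$ independent of $x$. Letting $x\to0$ shows that $h$ is round of radius $\kappa^{-1/2}$. Along a geodesic through $p$ the function $\lambda$ is smooth and even, hence a smooth function of $x^2$. This is form (a).

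\emph{Two functions $\mu\le0\le\nu$.} We claim that $\Lambda(p)\ne0$. Assume the contrary. If $k\ge1$, then $\mu<0<\nu$ at regular points, while $\mu+\nu$ is an eigenvalue by \eqref{jac}. So $\tr A\equiv0$ and $A$ is parallel, hence zero, which is absurd.

If $k=0$, we use $\nabla A(p)=0$. Return to the tensor $A$ on all of $M$, shifted by the same constant. The Killing tensor $\co(A)$ vanishes at $p$ together with its derivative. So $\co(A)\dot\gamma\equiv0$ on every geodesic from $p$, whence $\mu\nu\equiv0$ on $M$. Then $\{\mu<\nu\}$ is the disjoint union of the nonempty open sets $\{\mu<0\}$ and $\{\nu>0\}$. This contradicts Proposition \ref{order}, and the claim follows.

We work in the factor again. In normal coordinates $z$ we have $A=z\otimes\Lambda(p)+\Lambda(p)\otimes z+O(|z|^2)$, so
$$\mu\nu=\tfrac12\big((\tr A)^2-\tr A^2\big)=\langle z,\Lambda(p)\rangle^2-|z|^2|\Lambda(p)|^2+O(|z|^3).$$
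Let $\ell$ be the geodesic through $p$ tangent to $\Lambda(p)$. On it $\tr A$ is a coordinate, and $\mu\nu=0$ by \eqref{jac}. Since $\mu\nu\le0$, the Morse lemma with a parameter gives coordinates $(u,v)\in\R\times\R^{k+1}$ with $\mu+\nu=u$ and $\mu\nu=-|v|^2$.

Shrink the factor to $\{-\delta<\mu,\ \nu<\delta\}$. Off $\ell$, the map $(\mu,\nu)$ is a bundle over an open square with fibre $S^k$. By Theorem \ref{LCthm}, the eigenspaces of $\mu$ and $\nu$ form a flat connection on it. In the resulting trivialization,
$$g=(\nu-\mu)\Big(\frac{d\mu^2}{F_-(\mu)}+\frac{d\nu^2}{F_+(\nu)}\Big)+|\mu\nu|\,h ,\qquad |d\tr A|^2=\frac{F_-(\mu)+F_+(\nu)}{\nu-\mu}.$$
Let $H(t)$ be the value of $|d\tr A|^2$ at the point of $\ell$ where $\tr A=t$. It is smooth and positive. At points of $\ell$ with $\nu>0$, the function $\mu$ is smooth and maximal, so $d\mu=0$. Approaching such points gives $F_+(\nu)=\nu H(\nu)$. Likewise $F_-(\mu)=-\mu H(\mu)$. For $k=0$ this holds on both sides of $\ell$.

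Let $f$ be the local inverse of the smooth function $t\mapsto4t\big(\int_0^1H(ts^2)^{-1/2}ds\big)^2$. For $x=\int_\mu^0F_-^{-1/2}$ and $y=\int_0^\nu F_+^{-1/2}$ we get $\mu=f(-x^2)$ and $\nu=f(y^2)$. If $k\ge1$, the first case, applied at a point of $\ell\setminus\{p\}$, shows that $h$ is round of radius $f'(0)^{-1/2}$. So the complement of $\ell$ is isometric to the complement of the axis in form (b). The isometry extends to a homeomorphism, which is then smooth.
\end{proof}

\subsection{Proof of Theorem \ref{global}.}

The idea is to blow up the nonregular points and apply de Rham's theorem to an auxiliary metric. By Proposition \ref{local} the nonregular points have codimension at least two, so the regular set is connected. On it, the forms $dx_i^2$ and $h_c$ are determined by \eqref{LCform}, and
$$g_*=\sum_i(dx_i^2+d\lambda_i^2)+\sum_ch_c$$
is locally a product metric. Let $O$ be its metric completion. On $g_*$-bounded sets the $\lambda_i$ are bounded, so $g\le\const\cdot g_*$ there. As $M$ is complete, we get a continuous map $O\to M$.

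Let $U$ be as in Proposition \ref{local}. Define $\hat U\to U$ and a finite group $G_U$ by replacing the factors (a) and (b) as follows, with $x$ and $y$ now running over symmetric intervals:
$$\begin{array}{lll}
\text{(a)}&(x,\omega)\mapsto|x|\omega,&\text{generator } x\mapsto-x;\\[2pt]
\text{(b)},\ k\ge1\quad&(x,y,\omega)\mapsto(\frac12(y^2-x^2),|xy|\omega),\quad&\text{generators } x\mapsto-x,\ y\mapsto-y;\\[2pt]
\text{(b)},\ k=0&(x,y)\mapsto(\frac12(y^2-x^2),xy),&\text{generator }(x,y)\mapsto(-x,-y).
\end{array}$$
Then $g_*$ is a smooth $G_U$-invariant product metric on $\hat U$. The map $\hat U/G_U\to U$ is proper, and it is bijective over regular points. Removing the mirrors and the codimension two fixed loci does not change the length metric of $\hat U/G_U$. So $\hat U/G_U$ is the part of $O$ over $U$, and $O$ is a complete Riemannian orbifold.

The group $G_U$ acts freely on the $2^r$ choices of orientations of the $x_i$-lines. These choices therefore form a manifold covering $O$. Hence $O=\tilde O/\G$ with $\tilde O$ a complete simply connected manifold. By de Rham's theorem
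$$\tilde O=\prod_i\hat J_i\times\prod_{k_c\ge1}\tilde N_c .$$
Here $\hat J_i$ is an open interval with coordinate $x_i$, $\lambda_i$ is a function on $\hat J_i$, and $\tilde N_c$ is complete and simply connected. The group $\G$ acts factor by factor and preserves $dx_i^2$, $\lambda_i$ and $h_c$.

Call $e\in\hat J_i$ a \emph{mirror of type $c$} if $\lambda_i(e)=c\in C$. If $k_c\ge1$, points with $x_i=e$ lie over a factor (a) or (b). So $\G$ contains the reflection $s_e$ of $\hat J_i$ in $e$, acting trivially on the other factors. If $k_c=0$, then by the definition of $C$ there are mirrors of type $c$ in two adjacent intervals. Any two of them, $e$ and $e'$, from different intervals give a point over a factor (b), and $s_es_{e'}\in\G$. In both cases $e$ is an isolated mirror, $s_e$ is a global symmetry of $(\hat J_i,\lambda_i)$, and $\lambda_i$ has the form required in (D4), with matching Taylor series.

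If $k_c\ge1$, the local form also shows that $\tilde N_c$ is the universal cover of the sphere of radius $f_e'(0)^{-1/2}$. For $k_c=1$, the group $\G$ contains the translation $T_c$ of $\tilde N_c=\R$ by the length of this circle. It contains no shorter translation of this factor alone, because the circle embeds in $O$. So in all cases $\kappa_c=f_e'(0)$ depends only on $c$.

Let $J_i$ be the closure in $\hat J_i$ of a component of the complement of the mirrors. Let $N_c$ be the sphere of radius $\kappa_c^{-1/2}$ if $c$ is the type of a mirror, and $N_c=\tilde N_c$ otherwise. We have obtained Levi-Civita data $\D$.

The group $R$ generated by all $s_e$ has fundamental domain $\prod J_i$. It is a direct product of groups that are trivial, of order two, or infinite dihedral. Let $C_0=\{c:k_c=0\}$. Counting reflections of each type modulo two gives an epimorphism $R\to\{\pm1\}^{C_0}$. Let $R_0\subset\G$ be generated by the elements $s_e$ (for $k_c\ge1$) and $s_es_{e'}$ (for $k_c=0$) found above. It is normal in $R$ and lies in the kernel. In $R/R_0$ all reflections of one type $c\in C_0$ coincide. Reflections of different types commute there, since they can be represented in different intervals. So $R_0$ is the whole kernel.

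Let $\G_0$ be generated by $R_0$ and the $T_c$. By the preceding paragraph, $\tilde O/\G_0$ is $\prod J_i\times\prod N_c$ with the identifications of \S\ref{models} made for $c\in C_0$ only. The orbifold fundamental group of $\hat U/G_U$ is generated by $G_U$ and by the circle factors of $\hat U$. For every choice of lift its image lies in $\G_0$. So $\tilde O/\G_0\to O$ is a trivial covering over each $\hat U/G_U$. Collapsing the remaining spheres, we get a covering $X(\D)\to M$. Since $M$ is simply connected, it is a homeomorphism. It preserves $g$ and $A$ on $X^\circ$, so it is an isomorphism. \qed

\section{The space of solutions and the action of projective transformations.}\label{action}

In this and the next section $(X,g)$ is complete, simply connected, not a round sphere, and has a nonaffine projective transformation $\phi$. It is not flat, because projective transformations of Euclidean space are affine. Recall that every homothety of a complete nonflat manifold is an isometry \cite[Ch.~VI, \S3]{KN}.

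\subsection{Complete metrics span a plane.}

Let $S\subset\Sol$ be spanned by the solutions that correspond to complete metrics.

\begin{proposition}\label{plane}
$\dim S=2$.
\end{proposition}

\begin{proof}
We use the following known results. Suppose $g$ is complete and not of constant positive curvature, and $\dim\Sol\ge3$. Then every complete metric projectively equivalent to $g$ is affinely equivalent to it, provided $n\ge3$ \cite[Theorem 1]{KM} or the manifold is closed \cite[Corollary 5.2]{MM}. (For closed surfaces this rests on \cite[Theorem 5.1]{K91}.) For noncompact surfaces the statement is quoted in \cite[Theorem 5.6]{M16}; we derive what we need from Theorem \ref{global}.

So let $X$ be a noncompact surface. As $X$ is not flat, every nonscalar $B\in\Sol$ is nonparallel. Let $\delta_B\ge0$ be the difference of its eigenvalues. Theorem \ref{global} gives $g=\delta_B|d\zeta|^2$ with $\zeta=\xi+i\eta$, where $\partial_\xi,\partial_\eta$ are eigenvectors and each eigenvalue depends only on its own coordinate. (For $r=1$ put $d\xi=dx/\sqrt{|\lambda-c|}$.) Moreover $X$ is one of the following:
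\begin{enumerate}
\item[(i)] an open rectangle, possibly with infinite sides;
\item[(ii)] such a rectangle, symmetric about $0$, modulo $\zeta\mapsto-\zeta$;
\item[(iii)] a cylinder $|\xi|<L$, $\eta\in\R/\frac{2\pi}\omega\Z$, modulo $\zeta\mapsto-\zeta$;
\item[(iv)] a cylinder $\xi<L$, $\eta\in\R/\frac{2\pi}\omega\Z$, with a point added at $\xi=-\infty$.
\end{enumerate}
This surface is conformally $\mathbb C$ iff no side is at finite distance, and then $\zeta$, $\zeta^2$, $\cosh\omega\zeta$, $e^{\omega\zeta}$ respectively is a global coordinate.

Suppose $B$ corresponds to a complete metric $\bar g$, and let $0<\mu\le\nu$ be its eigenvalues. Along $\mu$-lines $\nu$ is constant, along $\nu$-lines $\mu$ is constant, and
\begin{equation}\label{lines}
g\le\nu\,|d\zeta|^2\ \text{ on $\mu$-lines},\qquad\bar g\le\frac{|d\zeta|^2}{\mu\nu}\le\frac{|d\zeta|^2}{\mu^2}\ \text{ on $\nu$-lines}.
\end{equation}
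By completeness no side is at finite distance. Such a nonscalar $B$ exists, so $X=\mathbb C$ and $g=V|dz|^2$.

For any $B\in\Sol$ write its trace-free part as $v\mapsto\frac12V\,b\,\bar v$. The map $B\mapsto b$ is $\R$-linear with kernel $\R\cdot\id$. For nonscalar $B$ we have $\delta_B=V|b|$ and $b=\pm(dz/d\zeta)^2$. By the list above, $b$ is a polynomial of degree at most two with real coefficient of $z^2$. Since $\partial_\xi\partial_\eta\delta_B=0$,
\begin{equation}\label{BD}
\operatorname{Im}\,(2bV_{zz}+3b'V_z)=0 .
\end{equation}

Assume that $\id,B_1,B_2$ are linearly independent and that $B_1,B_2$ correspond to complete metrics. Let $W$ be the real span of $b_1,b_2$. We may assume $\deg b_1\ge\deg b_2$. Let $\mu,\nu,\xi$ refer to $B_1$.

\emph{Case $\deg b_1=2$.} There is a nonzero $b\in W$ of degree at most one. For a corresponding $B$, fix a nonconstant eigenvalue at an interior value of its range. This gives a curve going to infinity on which $\delta_B\ge\const>0$. On that curve $V\ge\const/|z|$, so $\nu\ge V|b_1|\ge\const\cdot|z|$ for large $|z|$. Hence $\nu$ depends on the nonperiodic coordinate $\xi$, and $\nu\ge\const\cdot e^{\omega\xi}$. By \eqref{lines}, $\bar g$ is incomplete, a contradiction.

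\emph{Case $\deg b_1=1$.} On $\mu$-lines $V|b_1|\le\nu$ is bounded, so $V\to0$ along a parabola. A positive polynomial cannot do this, so it suffices to show that $V$ is a polynomial.

Suppose first that $W$ contains a nonzero constant. After a motion of the plane $z=x+iy$, we have $V=V_1(x)+V_2(y)$ and $b_1=(\beta_1+i\beta_2)z$. Then \eqref{BD} reads
$$(\beta_2x+\beta_1y)(V_1''-V_2'')+3(\beta_2V_1'-\beta_1V_2')=0 .$$
Applying $\partial_x\partial_y$ gives $\beta_1V_1'''=\beta_2V_2'''$. If $\beta_1\beta_2\ne0$, both third derivatives are constant. If, say, $\beta_2=0$, then $V_1''$ is constant and $yV_2''+3V_2'=V_1''y$, whose only smooth solution is $V_2'=V_1''y/4$. So $V$ is a polynomial.

Otherwise, for every $\beta\in\mathbb C\setminus\{0\}$ the space $W$ contains some $\beta(z-z_0)$. The corresponding model has the isometry $\zeta\mapsto\bar\zeta$, which is the reflection in the line $z_0+\R\beta$. So $V$ is invariant under a rotation of infinite order. Taking its center as the origin, we get $V=F(|z|^2)$. The part of \eqref{BD} that is odd in $z$ gives $2tF''(t)+3F'(t)=0$. As $V$ is bounded near $0$, it is constant.

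\emph{Case $\deg b_1=0$.} Now \eqref{BD} gives $V_{zz}=0$, so $V$ is the sum of $\alpha|z|^2$ and an affine function. It is positive, and bounded on the $\mu$-lines, which are straight. So $V$ is constant and $g$ is flat, a contradiction.
\end{proof}

\subsection{The action on the eigenvalues.}\label{moeb}

The use of the following M\"obius transformations is due to Zeghib \cite{Z}, and the use of the sign of the determinant to Matveev \cite{M14,M16}.

For $\psi\in\Proj$ let $A_\psi\in S$ correspond to $\psi^*g$. By the projective invariance of the metrisability equation \cite[\S2]{M16}, $T_\psi(B)=(\psi^*B)A_\psi$ defines a right linear action of $\Proj$ on $\Sol$. On positive solutions it is the pullback of metrics, so it preserves $S$. Put $A=A_\phi$. Then $\id,A$ is a basis of $S$, and
$$A_\psi=\gamma A+\delta\,\id,\qquad\psi^*A=m_\psi(A),\qquad m_\psi(t)=\frac{\alpha t+\beta}{\gamma t+\delta},\quad\alpha\delta-\beta\gamma\ne0 .$$
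The map $\psi$ is affine iff $\gamma=0$. In that case it is a homothety, hence an isometry. Thus $\Aff=\Iso$.

Since $A_\psi>0$, the function $m_\psi$ has no pole on the convex hull of all eigenvalues of $A$. It is increasing there iff $\psi$ lies in the subgroup $\Proj^+=\{\psi:\det T_\psi|_S>0\}$, which has index at most two.

By Theorem \ref{global}, $(X,g,A)=X(\D)$. The map $m_\psi$ preserves $C$ and permutes the ranges of the $\lambda_i$. So $\psi$ preserves $X^\circ$ and permutes the eigendistributions. Therefore, on a component of $X^\circ$, it is a product of diffeomorphisms between the factors. Those between the intervals extend continuously to the endpoints, because the $x_i$ are continuous on $X$.

\section{Proof of Theorem \ref{main}.}

\subsection{The case of index two.}

\begin{proposition}\label{caseI}
If $m_\psi=\id$ for all $\psi\in\Proj^+$, then $\Iso$ has index two in $\Proj$. The isometries are the automorphisms of $\D$, and the other projective transformations are the flips of $\D$.
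\end{proposition}

\begin{proof}
We have $\Proj^+\subseteq\Iso\ne\Proj$. So $\Proj^+=\Iso$ has index two and preserves $A$. If $\psi\notin\Iso$, then $\psi^*g=\phi^*g=\bar g$ and $\psi^*\bar g=g$. Hence $\psi^*A=A^{-1}$.

On a component of $X^\circ$ the map $\psi$ is a product of maps $\phi_i$ and $\phi_c$, $k_c\ge1$. By the computation in Example \ref{exF} they satisfy \eqref{flip}. For $k_c=0$, choose the bijections $\phi_c$ so that the given component is sent to its image under $\psi$. We obtain a flip. Both it and $\psi$ are isometries $(X,\bar g)\to(X,g)$, and they agree on an open set, so they coincide. The same argument shows that isometries are automorphisms of $\D$.
\end{proof}

\subsection{The remaining case.}

\begin{proposition}\label{caseII}
If $m_\psi\ne\id$ for some $\psi\in\Proj^+$, then $X$ is as in Example \ref{exE} and $\Proj/\Iso\cong\Z$. Moreover, no nonaffine projective transformation normalizes a nontrivial group of isometries that acts freely and properly discontinuously.
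\end{proposition}

\begin{proof}
\emph{Step 1: reduction to one function.} The increasing map $m_\psi$ preserves the range of each eigenvalue. So it fixes the ends of these ranges, which lie in $[0,\infty]$. It has at most two fixed points. Hence $r=1$, and $C$ is a nonempty subset of $\{\inf\lambda,\sup\lambda\}$, where $\lambda=\lambda_1$. If $\sup\lambda=\infty$, then $m_\phi$ fixes the only element $\inf\lambda$ of $C$, and so fixes $\infty$. Then $\phi$ would be affine. Thus $\lambda$ is bounded.

Replace $A$ by a combination of $A$ and $\id$ such that $\inf\lambda=0$, $\sup\lambda=1$ and $0\in C$. In the model of the new $A$,
$$g=dx^2+\lambda\,h_0+(1-\lambda)\,h_1,\qquad x\in J,$$
where the last term may be absent. For any $\psi\in\Proj^+$ write $A_\psi=p(\id-A)+qA$. Since $m_\psi$ fixes $0$ and $1$, we have $p,q>0$ and $m_\psi(t)=qt/(p(1-t)+qt)$. Put $D=p^{k_0}q^{k_1}$, $P=p\sqrt D$ and $Q=q\sqrt D$. Let $f$ and $\psi_0$ be the components of $\psi$ on $J$ and $N_0$. Comparing $\psi^*g$ with \eqref{barg} gives
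\begin{equation}\label{dyn}
|f'|=\frac1{P(1-\lambda)+Q\lambda},\qquad\lambda\circ f=\frac{Q\lambda}{P(1-\lambda)+Q\lambda},\qquad\psi_0^*h_0=\frac{h_0}{PQ}.
\end{equation}
The constants of $\psi^k$ are $P^k,Q^k$. If $P=Q$, then $\psi$ is an isometry and $P=Q=1$.

Let $P\ne Q$. In Steps 2 and 3 we replace $\psi$ by $\psi^2$, so that $f$ is increasing and fixes the endpoints of $J$. By completeness the open ends of $J$ are infinite. Reflecting in the endpoints, we extend $\lambda$ and $f$ smoothly to $\R$, and \eqref{dyn} still holds.

\emph{Step 2: $f$ has no fixed point.} Suppose it has one. Inverting $\psi$ if necessary, assume $Q>P$. The map $f$ multiplies $\lambda/(1-\lambda)$ by $Q/P$. Take $x$ with $0<\lambda(x)<1$. It lies in a component $I$ of the complement of the fixed point set. The ends of $I$ are $e_\pm=\lim_{k\to\pm\infty}f^k(x)$, and at least one is finite. The substitution $(f,\lambda,P,Q)\to(f^{-1},1-\lambda,1/Q,1/P)$ preserves the first two equations of \eqref{dyn} and interchanges $e_\pm$. So we may assume that $e_-$ is finite.

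Then $\lambda(e_-)=0$ and $f'(e_-)=1/P=\max f'$. Points of $I$ move away from $e_-$, so $P<1$. As $k\to+\infty$, the distance $|f^{-k}(x)-e_-|$ is comparable to $P^k$, while $\lambda(f^{-k}(x))$ is comparable to $(P/Q)^k$. So $\lambda$ vanishes at $e_-$ to a finite order $d$, and $P^d=P/Q$. Since $\lambda\ge0$, we have $d\ge2$. Thus $PQ\ge1$ and $Q>1$.

The zero $e_-$ is isolated, so $0<\lambda<1$ on $I$ near $e_-$, and by invariance on all of $I$. Therefore $(f^k)'\le\const\cdot Q^{-k}$ between $x$ and $f(x)$, and $e_+$ is finite too. The substitution above now gives $PQ\le1$. Hence $PQ=1$ and $d=2$.

By \eqref{dyn}, the function $E=(\lambda')^2/(\lambda(1-\lambda))$ on $I$ satisfies $E\circ f=PQ\cdot E=E$. At $e_-$ it has the limit $2\lambda''(e_-)=:4\omega^2>0$. So $E$ is constant, and $\lambda=\sin^2\omega(x-e_-)$ on $I$, which has length $\pi/2\omega$. Both ends of $I$ are nondegenerate extrema of $\lambda$. The argument therefore applies to the adjacent intervals, with the same $\omega$, and the formula holds on $\R$. By (D2)--(D4) the $N_c$ are spheres of radius $1/\omega$ and $X$ is a round sphere. This is excluded.

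\emph{Step 3: the metric.} By Step 2, $J=\R$, and $\lambda$ takes no value in $C$. In particular $\lambda>0$. Let $F$ be the compact interval between $0$ and $f(0)$. The intervals $f^k(F)$ with $k\ge0$ cover a half-line, and so do those with $k\le0$. Their lengths are
$$\int_F\frac{dx}{P^k(1-\lambda)+Q^k\lambda}\le\const\cdot Q^{-k}.$$
Hence $Q=1$. If $\lambda<1$ on $F$, we would get $P=1$ in the same way. So $\lambda$ takes the value $1$, and $C=\{0\}$. Since $\psi_0$ is a homothety and not an isometry, $N_0$ is the Euclidean space $\R^{n-1}$.

A decreasing $m_\psi$ would interchange $0$ and $1$ and preserve $C$, which is impossible. So $\Proj=\Proj^+$, and we have shown that $Q=1$ for every element. Put $w=(1-\lambda)/\lambda$ and $d\tau=dx/\lambda$. Then $\tau$ runs over $\R$ and $g$ is \eqref{exc}. Equations \eqref{dyn} say that $f$ is an isometry of the $\tau$-line with $w\circ f=Pw$. For $P\neq1$ it must be a translation. After reversing $\tau$ if necessary, this gives the first condition in \eqref{w}. The second follows from completeness.

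\emph{Step 4: the groups.} The function $w$ tends to $0$ at $-\infty$ and is unbounded at $+\infty$. So $f$ is a translation for every $\psi\in\Proj$, and $f=\id$ iff $P=1$, that is, iff $\psi\in\Iso$. These translations preserve the zero set of $w$, which is closed, nonempty and not all of $\R$. So they form an infinite cyclic group, and $\Proj/\Iso\cong\Z$.

Let $\Gamma\subset\Iso$ act freely and properly discontinuously. It acts only on $y$, so it is a discrete group of motions acting freely on $\R^{n-1}$. Suppose a nonaffine $\psi$ normalizes $\Gamma$. One of $\psi_0^{\pm1}$ is a contraction, with fixed point $y_0$. It preserves the discrete set $\Gamma y_0$, so $\Gamma y_0=\{y_0\}$ and $\Gamma$ is trivial.
\end{proof}

\subsection{End of the proof.}

Write $M=X/\Gamma$ with $X$ simply connected. The projective transformations of $M$ are induced by those of $X$ that normalize $\Gamma$.

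Let $X$ be a round sphere. If the map of Example \ref{exS} normalizes $\Gamma$, then $B\Gamma B^{-1}=\Gamma$, so $B^TB$ commutes with $\Gamma$. For irreducible $\Gamma$ it is scalar, and the map is an isometry. For reducible $\Gamma$, rescaling a proper invariant subspace and fixing its orthogonal complement gives a continuum of different cosets. This is case (S).

Let $X$ not be a round sphere, and let $\Proj\ne\Aff$ on $M$. Then $\Aff=\Iso$ by \S\ref{moeb}, and Propositions \ref{caseI} and \ref{caseII} give (F) or (E) with the stated index.

Conversely, in cases (F) and (E) we have $\Proj\ne\Aff$ by Examples \ref{exF} and \ref{exE}. In (E) the index is infinite, so Proposition \ref{caseII} applies. In (F), $X(\D)$ is the universal cover by Proposition \ref{blocks} below, whose proof uses only Theorem \ref{global}. A flip has order two modulo $\Iso$, so Proposition \ref{caseI} applies, with this flip as $\phi$. In particular the cases exclude each other. \qed

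\section{Topology of manifolds admitting nonaffine projective transformations.}\label{topology}

Call two of the eigenvalues $\lambda_i$, $c$ of the data $\D$ \emph{linked} if they have a common value. This generates an equivalence relation, whose classes we call \emph{blocks}. Each block defines a manifold as in \S\ref{models}, and $X(\D)$ is diffeomorphic to their product. A block without any $\lambda_i$ gives a simply connected manifold $N_c$.

\begin{proposition}\label{blocks}
A block containing some $\lambda_i$ is diffeomorphic to $\R^k$, $k\ge1$, or to $S^k$, $k\ge2$. In particular, $X(\D)$ is simply connected.
\end{proposition}

\begin{proof}
By the charts of Proposition \ref{smooth}, the diffeomorphism type depends only on the pattern of types of the ends and on the $k_c$. Indeed, intervals can be identified by diffeomorphisms that are isometric near the endpoints. For one interval the claim is clear from polar coordinates.

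Let the block have intervals $J_1,\dots,J_m$, $m\ge2$, with common values $c_1<\dots<c_{m-1}$. For $1<j<m$ the endpoints of $J_j$ have types $c_{j-1}$ and $c_j$. The interval $J_1$ has an endpoint of type $c_1$. Its other end has a type $c_0<c_1$ with $k_{c_0}\ge1$, or has type $c_1$, or is open. In the last two cases choose any $c_0<c_1$ and put $k_{c_0}=0$. Treat $J_m$ in the same way.

On the unit sphere of $\bigoplus_{j=0}^m\R^{k_{c_j}+1}$, with coordinates $(y_0,\dots,y_m)$, the tangential part of the operator $\bigoplus c_j\,\id$ solves \eqref{metr}. Its eigenvalues are the $c_j$, with multiplicities $k_{c_j}$, and $m$ functions with ranges $[c_{j-1},c_j]$. By Theorem \ref{global} the sphere is a model. It has the required pattern if there are no open ends. If $k_{c_0}=0$, the equator $\{y_0=0\}=\{\lambda_1=c_0\}$ is connected and has empty interior, so it is a single interior level of $x_1$. Passing to $\{y_0>0\}$ thus makes the outer end of $J_1$ open, and similarly for $J_m$. The resulting parts of the sphere are diffeomorphic to Euclidean space.
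\end{proof}

\begin{theorem}\label{top}
A simply connected manifold of dimension at least two carries a complete metric with $\Proj\ne\Aff$ if and only if it is diffeomorphic to one of
$$N\times\R^2,\qquad N\times S^k\times S^k,\qquad N\times N\times\R,\qquad N\times N\times S^k,$$
where $k\ge2$ and $N$ is simply connected, possibly a point.
\end{theorem}

\begin{proof}
The manifolds $S^n$ and $\R^n$ are on the list, so consider case (F). A flip permutes the blocks by diffeomorphisms and inverts their sets of values. These sets are disjoint intervals or points. An invariant one contains $1$, so there is at most one. Hence $X\cong Y\times Y\times Z$, where $Z$ is one block or a point. Since $r\ge1$, Proposition \ref{blocks} applies to $Z$ or to a factor of $Y$. This gives the list.

For the converse we give complete data with a flip. Take any complete metric on $N$; if $N$ is a point, omit the corresponding constants.

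For the first two types take $r=2$ and $N_1=N$. Let $\lambda_2=2+\sin^2x$, either on $J_2=\R$, or on $J_2=[0,\pi]$ with $N_2$ the unit sphere $S^{k-1}$. Define $J_1$, $\lambda_1$ and, in the second case, $N_{1/2}$ by \eqref{flip}. Condition (D4) is preserved, with $\kappa_{1/c}=c^{1-r}\kappa_c$.

For the last two types take $N_3=N_{1/3}=N$ with $h_{1/3}=3^{r-1}h_3$, and let the $\lambda_i$ solve $(\lambda')^2=F(\lambda)$. For $\R$ take $r=1$, $F(t)=(t-\frac12)^2(t-2)^2/t$, and a solution on $\R$ with range $(\frac12,2)$. For $S^k$ take $r=2$, $k_1=k-2$, $F(t)=|(t-\frac12)(t-1)(t-2)|$, and the smooth solutions going from $1$ to $\frac12$ and back, and from $1$ to $2$ and back. Here (D4) follows as at the end of the proof of Proposition \ref{local}. In both cases $F(t)=t^{r+1}F(1/t)$, so maps $\phi_i$ satisfying \eqref{flip} exist.
\end{proof}

\begin{remark}
Theorem \ref{top} applies to universal covers. For example, $\Proj=\Aff$ for every metric on $S^2\times S^3$ or on $S^2\times S^1$, although both manifolds carry projectively equivalent metrics that are not affinely equivalent.
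\end{remark}

\begin{thebibliography}{99}
\bibitem{BM03} A. V. Bolsinov, V. S. Matveev, \emph{Geometrical interpretation of Benenti systems}, J. Geom. Phys. 44 (2003).
\bibitem{BM11} A. V. Bolsinov, V. S. Matveev, \emph{Splitting and gluing lemmas for geodesically equivalent pseudo-Riemannian metrics}, Trans. Amer. Math. Soc. 363 (2011); arXiv:0904.0535.
\bibitem{IKS} M. Igarashi, K. Kiyohara, K. Sugahara, \emph{Noncompact Liouville surfaces}, J. Math. Soc. Japan 45 (1993).
\bibitem{KM} V. Kiosak, V. S. Matveev, \emph{Proof of the projective Lichnerowicz conjecture for pseudo-Riemannian metrics with degree of mobility greater than two}, Comm. Math. Phys. 297 (2010), 401--426.
\bibitem{K91} K. Kiyohara, \emph{Compact Liouville surfaces}, J. Math. Soc. Japan 43 (1991), 555--591.
\bibitem{K97} K. Kiyohara, \emph{Two classes of Riemannian manifolds whose geodesic flows are integrable}, Mem. Amer. Math. Soc. 130 (1997).
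\bibitem{KN} S. Kobayashi, K. Nomizu, \emph{Foundations of differential geometry}, Vol. I, Interscience, 1963.
\bibitem{LC} T. Levi-Civita, \emph{Sulle trasformazioni delle equazioni dinamiche}, Ann. di Mat. (2) 24 (1896), 255--300.
\bibitem{M05} V. S. Matveev, \emph{Lichnerowicz--Obata conjecture in dimension two}, Comment. Math. Helv. 80 (2005), 541--570.
\bibitem{Mbif} V. S. Matveev, \emph{On projectively equivalent metrics near points of bifurcation}, in: Topological methods in the theory of integrable systems, Cambridge Sci. Publ.; arXiv:0809.3602.
\bibitem{M07} V. S. Matveev, \emph{Proof of the projective Lichnerowicz--Obata conjecture}, J. Differential Geom. 75 (2007), 459--502.
\bibitem{M14} V. S. Matveev, \emph{On the number of nontrivial projective transformations of closed manifolds}, arXiv:1410.3611.
\bibitem{M16} V. S. Matveev, \emph{Projectively invariant objects and the index of the group of affine transformations in the group of projective transformations}, arXiv:1604.01238.
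\bibitem{MM} V. S. Matveev, P. Mounoud, \emph{Gallot--Tanno theorem for closed incomplete pseudo-Riemannian manifolds and applications}, Ann. Global Anal. Geom. 38 (2010), 259--271.
\bibitem{MT} V. S. Matveev, P. J. Topalov, \emph{Trajectory equivalence and corresponding integrals}, Regul. Chaotic Dyn. 3 (1998).
\bibitem{Sin} N. S. Sinjukov, \emph{Geodesic mappings of Riemannian spaces}, Nauka, Moscow, 1979.
\bibitem{Z} A. Zeghib, \emph{On discrete projective transformation groups of Riemannian manifolds}, Adv. Math. 297 (2016); arXiv:1304.6812.
\end{thebibliography}

\end{document}
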